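\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ch}{\chi_{\bar{2}}}

\begin{document}

\title{The chromatic number of the square of the $n$-cube is $n+O(n^{0.754})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The square of the $n$-cube, $Q_n^2$, is the graph on the binary words of length $n$ in which two words are adjacent when they differ in one or two coordinates. Its chromatic number $\ch(n)$ is the least number of single-error-correcting codes that partition the Hamming space. Kokkala and \"Osterg{\aa}rd proved that $\ch(8)=13$ and deduced that $\ch(9\cdot 2^i-1)\leq 13\cdot 2^i$. For general $n$ it is known that $\ch(n)/n$ tends to $1$, with a logarithmic bound on the rate of convergence. It is here shown that $\ch(n)=n+O(n^{0.754})$. In particular, the best binary single-error-correcting codes of length $n$ have packing density $1-O(n^{-0.246})$. A separate construction for short lengths gives $\ch(10\cdot 2^i-1)\leq 11\cdot 2^i$ and $\ch(6\cdot 2^i-1)\leq 7\cdot 2^i$ for all $i\geq 2$. No computer search is used.
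\end{abstract}

\section{Introduction}

The \emph{$n$-cube} $Q_n$ has the binary words of length $n$ as its vertices, and its edges join the words at Hamming distance $1$. Joining all pairs of distinct words at distance at most $k$ gives its $k$th power $Q_n^k$, whose chromatic number is denoted by $\chi_{\bar{k}}(n)$. These numbers arise in the study of cube-like graphs \cite[Section~9.7]{JT95} and of optical networks \cite{W97}, and the case $k=2$ has received the most attention.

One line of research concerns small values of $n$. Kokkala and \"Osterg{\aa}rd \cite{KO18} proved by computer search that $\ch(8)=13$, from which they obtained $\ch(9\cdot 2^i-1)\leq 13\cdot 2^i$ for all $i\geq 0$. Lauri \cite{L16} found a $14$-coloring of $Q_9^2$, which similarly gives $\ch(10\cdot 2^i-1)\leq 14\cdot 2^i$.

The other line of research concerns arbitrary $n$. Kabatyanskii and Panchenko \cite{KP88} showed that the sphere-packing bound for single-error-correcting codes is asymptotically tight, and \"Osterg{\aa}rd \cite{O04} proved the corresponding result for partitions, $\ch(n)=(1+o(1))n$. To the best of our knowledge, the smallest relative error obtained by this method is of order $\log\log n/\log n$, and a relative error $O(n^{-c})$ with $c>0$ has not been established for all lengths even for a single code. We shall here prove that
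\[
n+1\leq\ch(n)\leq n+O(n^{58/77+\varepsilon})
\]
for every $\varepsilon>0$, where $58/77<0.754$. For the family of lengths in \cite{KO18}, this replaces $13\cdot 2^i$ by $9\cdot 2^i+O(2^{0.754i})$. We further show that $\ch(23)\leq 28$ and $\ch(39)\leq 44$; the best earlier bounds known to us are $32$ and $56$. The latter coloring reduces both $13\cdot 2^i$ and $14\cdot 2^i$ above to $11\cdot 2^i$ for every $i\geq 2$. No new exact value is determined, and in particular the cases $n=9,10,11$ remain open.

Section~\ref{sec:definitions} contains notation and the earlier bounds. A recursive construction of colorings is developed in Section~\ref{sec:partitions}. Its parameters are chosen in Section~\ref{sec:primes}, and the asymptotic bound is proved in Section~\ref{sec:results}. The colorings of $Q_{23}^2$ and $Q_{39}^2$ are constructed in Section~\ref{sec:short}.

\section{Binary codes and colorings of $Q_n^2$}
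\label{sec:definitions}

A \emph{code} of length $n$ is a subset of $\mathbb{Z}_2^n$. It has \emph{minimum distance at least $d$} if any two of its words differ in at least $d$ coordinates, and the largest size of such a code is $A(n,d)$. The color classes of a proper coloring of $Q_n^2$ are codes with minimum distance at least $3$. We allow empty classes in all colorings and partitions. Since $Q_n^2$ is a subgraph of $Q_{n+1}^2$, the function $\ch$ is nondecreasing. The sphere-packing bound gives
\begin{equation}
\label{eq:lower}
\ch(n)\geq 2^n/A(n,3)\geq n+1.
\end{equation}
For recent work on spectral lower bounds, see \cite{ANR24,AYZ26}.

If $q$ is a power of two, then the cosets of the binary Hamming code form a $q$-coloring of $Q_{q-1}^2$. Hence $\ch(n)\leq 2^{\lceil\log_2(n+1)\rceil}$ \cite{LMT88,W97}. By \cite{BB77}, equality holds for $2^t-4\leq n\leq 2^t-1$, $t\geq 3$.

Let $\mathbb{E}^N$ be the set of even-weight words of length $N$. Appending a parity bit identifies the proper colorings of $Q_{N-1}^2$ with the colorings of $\mathbb{E}^N$ in which words at distance $2$ get different colors. If $f$ is such a coloring, then one for $\mathbb{E}^{2N}$ is obtained by giving $(x,y)$ the color consisting of $f(x+y)$ and the parity of the weight of $x$. This proves the known bound \cite[Theorem~1]{O04}
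\begin{equation}
\label{eq:double}
\ch(2n+1)\leq 2\ch(n).
\end{equation}

The asymptotic results in \cite{KP88,O04} rest on the following idea. A word is cut into segments of length $2^a-1$, the Hamming syndrome of each segment is regarded as an element of a field $\mathbb{F}_q$ with $q\geq 2^a$, and the resulting $q$-ary word is colored by its syndrome for a $q$-ary Hamming code. This gives
\begin{equation}
\label{eq:classical}
\ch\left((2^a-1)\frac{q^r-1}{q-1}\right)\leq q^r,
\end{equation}
and for example $\ch(18)\leq 25$. With $q=2^a(1+\delta)$, the number of colors in \eqref{eq:classical} is at least $1+\delta$ times the length. On the other hand, $q^r$ can be about $3/2$ times a power of two only if $r\delta$ is bounded away from zero. As $r=O(\log n)$, this explains why the method converges slowly. In the next section we keep $r=2$ and remove the need for $q$ to be close to a power of two.

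\section{Two-level partitions of $\mathbb{Z}_2^n$}
\label{sec:partitions}

An \emph{$(n,q,u)$ partition} is a partition of $\mathbb{Z}_2^n$ into $q$ codes with minimum distance at least $2$, each of which is further partitioned into $u$ codes with minimum distance at least $3$. Equivalently, it is a pair $(f,g)$ of maps from $\mathbb{Z}_2^n$ to sets of sizes $q$ and $u$, respectively, such that $f$ is a proper coloring of $Q_n$ and $x\mapsto(f(x),g(x))$ is a proper coloring of $Q_n^2$. The cosets of the Hamming code give a $(q-1,q,1)$ partition whenever $q\geq 2$ is a power of two.

Theorem~\ref{thm:step} below turns such a partition into a longer one in which the number of codes on the first level may be chosen almost freely. Its proof has two ingredients. The first is an instance of generalized concatenation \cite{Z76}, in which the outer codes are a (possibly shortened) $q$-ary Hamming code and a code with a single check symbol. A check symbol is used in a similar way for covering codes by Blokhuis and Lam \cite{BL84}.

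\begin{lem}
\label{lem:concat}
Let $q$ be a prime power, and let $(f,g)$ be an $(n,q,u)$ partition, where $f$ has values in $\mathbb{F}_q$ and $g$ has values in $\mathbb{Z}_u$. Let $h_1,\dots,h_m\in\mathbb{F}_q^2$ be nonzero and pairwise linearly independent. For $x=(x_1,\dots,x_m)$ with $x_i\in\mathbb{Z}_2^n$, define
\[
F(x)=\sum_{i=1}^m f(x_i)h_i,\qquad G(x)=\sum_{i=1}^m g(x_i).
\]
\begin{enumerate}[label=(\roman*)]
\item If $x$ and $y$ are at distance $1$, then $F(x)-F(y)$ is a nonzero multiple of some $h_i$.
\item The pair $(F,G)$ is a proper coloring of $Q_{mn}^2$. In particular, $\ch((q+1)n)\leq uq^2$.
\end{enumerate}
\end{lem}
\begin{proof} ~

\begin{enumerate}[label=(\roman*)]
\item If the words differ in segment $i$, then $F(x)-F(y)=(f(x_i)-f(y_i))h_i$, and $f(x_i)\neq f(y_i)$.

\item Let $x$ and $y$ be at distance $1$ or $2$. If they differ only in segment $i$, then $f(x_i)\neq f(y_i)$ or $g(x_i)\neq g(y_i)$, and accordingly $F(x)\neq F(y)$ or $G(x)\neq G(y)$. Otherwise they differ in exactly one coordinate in each of two segments $i$ and $j$. Then $F(x)-F(y)$ is a linear combination of $h_i$ and $h_j$ with nonzero coefficients, so it is nonzero. For the last claim, take one vector from each of the $q+1$ one-dimensional subspaces of $\mathbb{F}_q^2$. \qedhere
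\end{enumerate}
\end{proof}

The second ingredient is a way of regrouping the $uq^2$ colors. For sets $R$ and $U$, a \emph{row} of $R\times R\times U$ consists of all elements with a given first coordinate, and a \emph{column} consists of all elements with a given second coordinate. Partitions of the following kind occur in the study of equitable colorings of products of complete graphs; compare \cite{CLY09}.

\begin{lem}
\label{lem:regroup}
Let $|R|=q$ and $|U|=u$, let $p\geq q$ be an integer, and let $v=\lceil uq^2/p\rceil$. Then $R\times R\times U$ can be partitioned into $p$ sets of size at most $v$, each contained in a row or in a column.
\end{lem}
\begin{proof}
Let $R=\{0,1,\dots,q-1\}$, and write $uq=kv+r$ with $0\leq r<v$. To each integer $t$ with $0\leq t<qr$, assign the pair
\[
(t\bmod q,\ \lfloor t/v\rfloor)\in R\times R.
\]
Because $p\geq q$, we have $v\leq uq$, so no pair is assigned to more than $\lceil v/q\rceil\leq u$ integers. We may therefore select distinct elements $w_t\in R\times R\times U$ such that $w_t$ begins with the pair assigned to $t$.

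Grouping the elements $w_t$ by the value of $\lfloor t/v\rfloor$ gives $\lceil qr/v\rceil$ sets of size at most $v$, each contained in a column. Every row contains exactly $r$ selected elements, and we divide its other $kv$ elements into $k$ sets of size $v$. The total number of sets is $qk+\lceil qr/v\rceil=\lceil uq^2/v\rceil\leq p$. Empty sets are added if necessary.
\end{proof}

The two lemmas can be combined once we give up two of the $q+1$ segments in Lemma~\ref{lem:concat}.

\begin{thm}
\label{thm:step}
Let $q$ be a prime power and let $p\geq q$ be an integer. If there is an $(n,q,u)$ partition, then there is a $((q-1)n,\,p,\,\lceil uq^2/p\rceil)$ partition.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:concat} with the $q-1$ vectors $(1,\alpha)$, where $\alpha\in\mathbb{F}_q\setminus\{0\}$. This gives a proper coloring $(F,G)$ of $Q_{(q-1)n}^2$ with colors in $\mathbb{F}_q\times\mathbb{F}_q\times\mathbb{Z}_u$. By Lemma~\ref{lem:concat}(i), the colors of two words at distance $1$ lie in different rows and in different columns.

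Partition the colors into $p$ sets as in Lemma~\ref{lem:regroup}, and number the elements of each set starting from $1$. Let $f'(x)$ be the set that contains the color of $x$, and let $g'(x)$ be the number of that color within the set. Since each set lies in a row or a column, $f'$ is a proper coloring of $Q_{(q-1)n}$. Since $(f'(x),g'(x))$ determines $(F(x),G(x))$, the pair $(f',g')$ is a proper coloring of $Q_{(q-1)n}^2$.
\end{proof}

\begin{thm}
\label{thm:explicit}
Let $q\geq 2$ be a power of two, and let $p_1$ and $p_2$ be prime powers with $q\leq p_1\leq p_2$. Then
\begin{enumerate}[label=(\roman*)]
\item $\ch\bigl((q-1)^2(p_1+1)\bigr)\leq p_1^2\lceil q^2/p_1\rceil\leq q^2p_1+p_1^2$,
\item $\ch\bigl((q-1)^2(p_1-1)(p_2+1)\bigr)\leq q^2p_1p_2+p_1^2p_2+p_2^2$.
\end{enumerate}
\end{thm}
\begin{proof} ~

\begin{enumerate}[label=(\roman*)]
\item Theorem~\ref{thm:step} applied to a $(q-1,q,1)$ partition gives a $((q-1)^2,p_1,u_1)$ partition with $u_1=\lceil q^2/p_1\rceil$. Now use Lemma~\ref{lem:concat}(ii).

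\item A second application of Theorem~\ref{thm:step} gives a $((q-1)^2(p_1-1),p_2,u_2)$ partition with $u_2=\lceil u_1p_1^2/p_2\rceil$. The number of colors in Lemma~\ref{lem:concat}(ii) is then
\[
u_2p_2^2\leq u_1p_1^2p_2+p_2^2\leq q^2p_1p_2+p_1^2p_2+p_2^2. \qedhere
\]
\end{enumerate}
\end{proof}

For instance, $(q,p_1)=(8,13)$ gives $\ch(686)\leq 845$, and $(q,p_1)=(64,79)$ gives $\ch(317520)\leq 324532$. In comparison, the bound of \cite{KO18} for the shorter length $9\cdot 2^{15}-1=294911$ is $425984$.

\section{Asymptotic bounds}
\label{sec:asymptotic}

\subsection{Choice of primes}
\label{sec:primes}

To apply Theorem~\ref{thm:explicit}(ii) to a given length, we need a product $p_1p_2$ close to a prescribed number. As there are many choices for $p_1$, it suffices to know that almost all short intervals contain a prime. We use the following result of Jia.

\begin{thm}[\cite{J96}]
\label{thm:jia}
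Let $\theta>1/20$ be fixed. The number of integers $m\in[X,2X]$ for which the interval $[m,m+m^\theta]$ contains no prime is $O(X/(\log X)^2)$.
\end{thm}

\begin{lem}
\label{lem:primes}
Let $\theta$ be fixed with $1/20<\theta<1/2$. For every sufficiently large integer $q$ and every real number $Y\geq 2q^{1+1/(1-\theta)}$, there are primes $p_1$ and $p_2$ such that
\[
q<p_1\leq 2q\leq p_2\qquad\text{and}\qquad Y\leq p_1p_2\leq(1+3/q)Y.
\]
\end{lem}
\begin{proof}
Let $X=Y/(2q)$. The assumption on $Y$ says that $X^{1-\theta}\geq q$, that is, $X/q\geq X^\theta$. In particular, $X\geq 4q$ when $q$ is large. For integers $q\leq k<k'\leq 2q$ we have
\[
\frac{Y}{k}-\frac{Y}{k'}\geq\frac{Y}{4q^2}=\frac{X}{2q}.
\]
Hence the intervals
\[
I_p=\left[\frac{Y}{p},\ \frac{Y}{p}+\frac{X}{2q}\right),\qquad q<p\leq 2q,\quad p\text{ prime},
\]
are pairwise disjoint and contained in $[Y/(2q),Y/q]=[X,2X]$. Each of them contains at least $X/(4q)$ integers, and by the prime number theorem there are at least $q/(2\log q)$ of them. Their union thus contains at least $X/(8\log X)$ integers.

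For large $q$, this exceeds the number of exceptions in Theorem~\ref{thm:jia}. Therefore there are a prime $p_1$ with $q<p_1\leq 2q$, an integer $m\in I_{p_1}$, and a prime $p_2\in[m,m+m^\theta]$. We have $p_2\geq X\geq 2q$ and $m^\theta\leq(2X)^\theta\leq 2X/q$, so
\[
Y\leq p_1p_2\leq Y+2q\left(\frac{X}{2q}+\frac{2X}{q}\right)=Y+5X\leq(1+3/q)Y. \qedhere
\]
\end{proof}

\subsection{Results}
\label{sec:results}

\begin{thm}
\label{thm:main}
For every $\varepsilon>0$, we have $\ch(n)=n+O(n^{58/77+\varepsilon})$. In particular, $\ch(n)=n+O(n^{0.754})$.
\end{thm}
\begin{proof}
By \eqref{eq:lower}, only the upper bound has to be proved. Fix $\theta$ with $1/20<\theta<1/2$, and let $\lambda=3+1/(1-\theta)$, so that $\lambda<5$. For large $n$, let $q$ be the power of two for which $2q^\lambda\leq n<2(2q)^\lambda$, and let
\[
Y=\frac{nq}{(q-1)^3}.
\]
Then $Y\geq n/q^2\geq 2q^{1+1/(1-\theta)}$, so we may take $p_1$ and $p_2$ as in Lemma~\ref{lem:primes}. Because $p_1-1\geq p_1(q-1)/q$, the length in Theorem~\ref{thm:explicit}(ii) satisfies
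\[
(q-1)^2(p_1-1)(p_2+1)\geq\frac{(q-1)^3}{q}\,p_1p_2\geq n.
\]
Consequently,
\begin{align*}
\ch(n)&\leq q^2p_1p_2\left(1+\frac{p_1}{q^2}+\frac{p_2}{q^2p_1}\right)\\
&\leq n\left(\frac{q}{q-1}\right)^3\left(1+\frac{3}{q}\right)\left(1+\frac{2}{q}+\frac{p_2}{q^3}\right).
\end{align*}
Here $p_2=O(Y/q)=O(q^{\lambda-3})=O(q^2)$, and so
\[
\ch(n)\leq n+O(n/q)=n+O(n^{1-1/\lambda}).
\]
As $\theta$ tends to $1/20$, $\lambda$ tends to $77/19$ and the exponent tends to $58/77$.
\end{proof}

Theorem~\ref{thm:main} also sharpens the binary packing theorem of \cite{KP88} and the result $\chi_{\bar{3}}(n)=(2+o(1))n$ of \cite{O04}.

\begin{thm}
\label{thm:codes}
We have
\[
A(n,3)=\bigl(1-O(n^{-0.246})\bigr)\frac{2^n}{n+1}
\qquad\text{and}\qquad
\chi_{\bar{3}}(n)=2n+O(n^{0.754}).
\]
\end{thm}
\begin{proof}
The first statement follows from \eqref{eq:lower} and Theorem~\ref{thm:main}. The even-weight words and the odd-weight words of length $n$ can each be partitioned into $\ch(n-1)$ codes with minimum distance at least $4$, so $\chi_{\bar{3}}(n)\leq 2\ch(n-1)$. The $2n$ words within distance $1$ of either end of an edge of $Q_n$ form a clique in $Q_n^3$, so $\chi_{\bar{3}}(n)\geq 2n$.
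\end{proof}

Better results on primes lower the exponent. The preprint \cite{L24} replaces $1/20$ by $1/21.5$ in Theorem~\ref{thm:jia}, which changes $58/77$ to $125/166$. If, as conjectured, the gap after a prime $p$ is $O(p^\varepsilon)$ for every $\varepsilon>0$, then $\ch(n)=n+O(n^{2/3+\varepsilon})$. To see this, use Theorem~\ref{thm:explicit}(i) with $q^3\leq n<8q^3$ and the least prime $p_1\geq n/(q-1)^2$.

\section{Partitions of $\mathbb{E}^{24}$ and $\mathbb{E}^{40}$}
\label{sec:short}

The segments given up in Theorem~\ref{thm:step} are costly when $n$ is small, so we now use another approach. We construct two sets of binary vectors, of sizes $24$ and $40$, for which all $960$ sums of a vector from each set are distinct. Either set can then serve as the set of coordinates of a coloring.

Consider the six \emph{points} $a_0,a_1,b_0,b_1,c_0,c_1$, with subscripts in $\mathbb{F}_2$. Sets of points are written by juxtaposition and identified with vectors in $\mathbb{F}_2^6$. The ten \emph{blocks} are
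\[
a_ib_jc_k\quad(i+j+k=0),\qquad a_0a_1b_j,\qquad b_0b_1c_k,\qquad c_0c_1a_i.
\]
They form the well-known $2$-$(6,3,2)$ design: each point lies in five blocks and each pair of points lies in two. Each set of four points therefore contains exactly $10-5-5+2=2$ blocks. No two blocks are complementary. The points and blocks give rise to twofold packings of the kind studied by Krotov and Potapov \cite{KP21}, and the vectors that we attach to them serve to remove the multiplicity.

Let
\[
W=\{(\alpha,\beta,\gamma,x,y,z)\in\mathbb{F}_2^6:\alpha+\beta+\gamma=0\},
\]
so that $|W|=32$. With each pair of points we associate a linear form on $W$:
\begin{align*}
\ell(a_0a_1)&=\alpha, & \ell(a_ib_j)&=z+j\alpha+i\beta,\\
\ell(b_0b_1)&=\beta, & \ell(b_jc_k)&=x+k\beta+j\gamma,\\
\ell(c_0c_1)&=\gamma, & \ell(c_ka_i)&=y+i\gamma+k\alpha.
\end{align*}
With each point and each block we associate a four-element subset of $W$, defined by the following equations:
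\begin{align*}
\Pi(a_h)&:\quad \alpha=h,\quad z=h\beta,\quad y=h\gamma+1,\\
\Pi(b_h)&:\quad \beta=h,\quad x=h\gamma,\quad z=h\alpha+1,\\
\Pi(c_h)&:\quad \gamma=h,\quad y=h\alpha,\quad x=h\beta+1,\\
\Pi(a_ib_jc_k)&:\quad \ell(a_ib_{j+1})=\ell(b_jc_{k+1})=\ell(c_ka_{i+1})=0,\\
\Pi(a_0a_1b_j)&:\quad \beta=0,\quad y=(j+1)\alpha,\quad x+z=\alpha,\\
\Pi(b_0b_1c_k)&:\quad \gamma=0,\quad z=(k+1)\beta,\quad y+x=\beta,\\
\Pi(c_0c_1a_i)&:\quad \alpha=0,\quad x=(i+1)\gamma,\quad z+y=\gamma.
\end{align*}
These definitions are invariant under the simultaneous cyclic shift of $(a,b,c)$, $(\alpha,\beta,\gamma)$, and $(x,y,z)$.

\begin{lem}
\label{lem:planes}
Let $p$ and $p'$ be distinct points, and let $T$ and $T'$ be blocks.
\begin{enumerate}[label=(\roman*)]
\item The form $\ell(pp')$ is constant on $\Pi(p)$ and on $\Pi(p')$, and the two constants differ.
\item If $|T\cap T'|=2$, then $\ell(T+T')$ vanishes on $\Pi(T)$.
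\item The sums $w+w'$ with $w\in\Pi(p)$ and $w'\in\Pi(T)$ are $16$ distinct vectors.
\end{enumerate}
\end{lem}
\begin{proof}
In each part, the cyclic symmetry leaves only the cases treated below.
\begin{enumerate}[label=(\roman*)]
\item The form $\ell(a_0a_1)$ equals $h$ on $\Pi(a_h)$. The form $\ell(a_ib_j)$ equals $ij$ on $\Pi(a_i)$ and $ij+1$ on $\Pi(b_j)$.

\item If $T=a_ib_jc_k$, then $T'$ is $b_0b_1c_k$, $c_0c_1a_i$, or $a_0a_1b_j$, and the corresponding forms are those that define $\Pi(T)$. If $T=a_0a_1b_j$, then $\beta=0$ and $\gamma=\alpha$ on $\Pi(T)$. For $T'=a_0a_1b_{j+1}$ the form is $\beta$. For $T'=a_ib_jc_k$ it is $\ell(c_ka_{i+1})$, which on $\Pi(T)$ equals $y+(i+k+1)\alpha=y+(j+1)\alpha=0$.

\item The set $\Pi(T)$ is a subspace, and $\Pi(p)$ is a coset of the subspace $\Pi_0(p)$ given by
\begin{align*}
\Pi_0(a_h)&:\quad\alpha=0,\quad y=z=h\beta,\\
\Pi_0(b_h)&:\quad\beta=0,\quad z=x=h\gamma,\\
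\Pi_0(c_h)&:\quad\gamma=0,\quad x=y=h\alpha.
\end{align*}
We must show that every vector in $\Pi_0(p)\cap\Pi(T)$ is zero.

If $T=a_ib_jc_k$, we may assume that $p=a_h$. Then $\alpha=0$ and $\gamma=\beta$, so the equations of $\Pi(T)$ give $z=i\beta$ and $y=(i+1)\beta$. From $y=z$ we get $\beta=\gamma=0$, and then the equations of $\Pi(T)$ give $x=y=z=0$.

If $T=a_0a_1b_j$, then $\beta=0$ and $\alpha=\gamma=x+z$. For each of the three types of $p$ this forces $\alpha=\gamma=0$, so $y=0$ and $x=z$. The equations of $\Pi_0(p)$ now show that $x=0$ or $z=0$, so both vanish. \qedhere
\end{enumerate}
\end{proof}

Define two subsets of $\mathbb{F}_2^6\times W$, of sizes $24$ and $40$, by
\begin{align*}
\mathcal{P}&=\{(p,w):p\text{ is a point},\ w\in\Pi(p)\},\\
\mathcal{B}&=\{(T,w):T\text{ is a block},\ w\in\Pi(T)\}.
\end{align*}

\begin{lem}
\label{lem:sums}
The sums $s+s'$ with $s\in\mathcal{P}$ and $s'\in\mathcal{B}$ are distinct, and they are precisely the pairs $(v,w)\in\mathbb{F}_2^6\times W$ in which $v$ has weight $2$ or $4$.
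\end{lem}
\begin{proof}
The sum of a point and a block has weight $2$ or $4$. Conversely, a pair of points lies in two blocks and a set of four points contains two blocks, so every $v$ of weight $2$ or $4$ has exactly two representations $v=p+T=p'+T'$. Here $T+T'=pp'$. By Lemma~\ref{lem:planes}(i) and (ii), the form $\ell(pp')$ takes different constant values on $\Pi(p)+\Pi(T)$ and $\Pi(p')+\Pi(T')$. By Lemma~\ref{lem:planes}(iii), each of these sets consists of $16$ distinct sums, so together they cover $W$ exactly once.
\end{proof}

\begin{thm}
\label{thm:short}
For $i\geq 2$, we have $\ch(6\cdot 2^i-1)\leq 7\cdot 2^i$ and $\ch(10\cdot 2^i-1)\leq 11\cdot 2^i$.
\end{thm}
\begin{proof}
By \eqref{eq:double}, it suffices to color $\mathbb{E}^N$ with $N+4$ colors for $N=24$ and $N=40$. Let $\{\mathcal{S},\mathcal{S}'\}=\{\mathcal{P},\mathcal{B}\}$ with $|\mathcal{S}|=N$, and index the coordinates by $\mathcal{S}$. Choose a map $\mu\colon\mathcal{S}\to\mathbb{F}_2^2$ that is bijective on each set of four elements with a common first component. For a word $\xi\in\mathbb{E}^N$, let
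\[
\sigma(\xi)=\sum_{s\in\mathcal{S}}\xi_s s,\qquad \tau(\xi)=\sum_{s\in\mathcal{S}}\xi_s\mu(s).
\]
Points and blocks have odd weight, so the first component of $\sigma(\xi)$ has even weight. If this weight is $2$ or $4$, then by Lemma~\ref{lem:sums} there is a unique $s\in\mathcal{S}$ with $\sigma(\xi)+s\in\mathcal{S}'$, and $\xi$ gets the color $s$. If the weight is $0$ or $6$, then $\xi$ gets the color $\tau(\xi)$, one of four additional colors.

Suppose that two words $\xi$ and $\eta$ of the same color differ exactly in the two coordinates $s_1$ and $s_2$, so that $\sigma(\xi)+\sigma(\eta)=s_1+s_2$. If the color is $s\in\mathcal{S}$, then $\sigma(\xi)=s+s_1'$ and $\sigma(\eta)=s+s_2'$ with $s_1',s_2'\in\mathcal{S}'$. Thus $s_1+s_1'=s_2+s_2'$, which contradicts Lemma~\ref{lem:sums}. If the color is one of the four additional ones, then the first component of $s_1+s_2$ has weight $0$ or $6$. Neither two points nor two blocks are complementary, so $s_1$ and $s_2$ have the same first component. But then $\tau(\xi)+\tau(\eta)=\mu(s_1)+\mu(s_2)\neq 0$, again a contradiction.
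\end{proof}

In particular, the bound $\ch(35)\leq 52$ of \cite{KO18}, which \eqref{eq:double} and \eqref{eq:classical} lower to $50$, is improved to $44$. In a $40$-coloring of $Q_{39}^2$, every class would have size $2^{39}/40$ by \eqref{eq:lower}. This is not an integer, so
\[
41\leq\ch(39)\leq 44.
\]

The $N$ classes with colors in $\mathcal{S}$ are translates of one another and together contain $15/16$ of all words. Their size is thus $327680$ for $N=24$ and $3\cdot 2^{32}$ for $N=40$. Single codes of these sizes were already known from computer searches: the first from Laaksonen and \"Osterg{\aa}rd \cite{LO17}, and the second by doubling the code of length $19$ and size $24576$ of Milshtein \cite{M26}.

\end{document}
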